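# Navier–Stokes equations advected by a fast fractional Ornstein–Uhlenbeck field: all Hurst parameters and the sharp threshold H = 1/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Sobczak showed that the Navier–Stokes equations advected by a fast fractional Ornstein–Uhlenbeck field converge, along subsequences, to an equation with fractional transport noise when the Hurst parameter satisfies $H>1/3$. We treat every $H\in(0,1)$. The convergence holds for all $H>1/4$, and this threshold is sharp: for $H\le1/4$ and non-degenerate noise, all the energy is dissipated instantly in the limit. For $H\le1/4$ we also find the noise amplitude that gives a non-trivial limit. That limit is a Navier–Stokes equation with Brownian Stratonovich noise along the commutators of the projected transport operators.

## 1. Introduction

On the torus $\mathbb T^d$, $d\in\{2,3\}$, consider

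$$
\begin{aligned}
\partial_tu^\epsilon&=\nu\Delta u^\epsilon-\Pi(u^\epsilon\cdot\nabla u^\epsilon)-\kappa_\epsilon\,\epsilon^{H-1}\,\Pi(w^\epsilon\cdot\nabla u^\epsilon),\\
dw^\epsilon&=-\epsilon^{-1}Mw^\epsilon\,dt+\epsilon^{-H}Q^{1/2}d\beta .
\end{aligned}\tag{1}
$$

Here $\nu>0$, $\Pi$ is the Leray projection, $\beta$ is a cylindrical fractional Brownian motion (fBm) with Hurst parameter $H$, and $\kappa_\epsilon>0$ is an amplitude.

### Previous results

Li and Sobczak [LS] take $\kappa_\epsilon=1$ and $H>1/3$. They prove subsequential convergence to a rough path solution of

$$du=[\nu\Delta u-\Pi(u\cdot\nabla u)]\,dt-\Pi(d\mathbf B\cdot\nabla u),\qquad B=M^{-1}Q^{1/2}\beta. \tag{2}$$

They assume that the noise has Sobolev regularity $\sigma>7/2$, that $M$ is bounded, and that a fractional power of $Q$ is trace class.

Luongo and Triggiano [LT] treat a coupled model with nonlinear fast dynamics and possibly unbounded damping, also for $H>1/3$. Nilssen and Vean [NV] develop unbounded rough drivers of arbitrary roughness and apply them to linear transport equations.

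In finite dimensions, fBm has a canonical rough path lift exactly when $H>1/4$ [CQ]; see also [CF]. For $H<1/4$ its rescaled Lévy area satisfies a central limit theorem [U]. Hairer [Ha] considered ordinary differential equations driven by finitely many mollified fBms with $H\le1/4$. He showed that, with a suitable vanishing amplitude, they converge to diffusions along Lie brackets. Such variance renormalisation is also known for the KPZ equation [Ha] and the generalised parabolic Anderson model [GH]. To my knowledge, no limit theorem for (1) was known for $H\le1/3$.

### New results

| Hurst parameter | Amplitude $\kappa_\epsilon$ | Limit |
|---|---|---|
| $H>1/4$ | $1$ | equation (2) (Theorem 1) |
| $H<1/4$ | $\epsilon^{1/4-H}$ | Brownian commutator noise (Theorem 2) |
| $H=1/4$ | $(\log(1/\epsilon))^{-1/4}$ | Brownian commutator noise (Theorem 2) |
| $H\le1/4$, non-degenerate noise | $1$ | zero at all positive times (Theorem 3) |

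We need only $\sigma>3$ and $\operatorname{tr}Q<\infty$, and $M$ may be unbounded. We do not treat the nonlinear fast dynamics of [LT].

The scaling and the bracket mechanism in Theorem 2 are those found by Hairer. Our proof rests on an almost-orthogonality inequality (Lemma 8), used as in Lê's stochastic sewing [Lê]. Its constants do not depend on the number of noise modes. The non-degeneracy condition in Theorem 3 is of the kind used for enhanced dissipation in [CKRZ] and, for linear equations with white-in-time noise, in [CHV].

## 2. Setting and results

### Spaces and noise

Let $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Let $\mathcal H^m$ be the space of real, mean-zero, divergence-free fields with norm $\|\phi\|_m^2=\sum_{k\ne0}|k|^{2m}|\hat\phi(k)|^2$, and let $\langle\cdot,\cdot\rangle$ be the pairing of $\mathcal H^0$. Put

$$G(v)\phi=\Pi(v\cdot\nabla\phi),\qquad F(u)=\nu\Delta u-G(u)u .$$

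The operator $G(v)$ is skew-symmetric. Since $\|\nabla\phi\|_\infty\le C\|\phi\|_3$, the map $F:\mathcal H^0\to\mathcal H^{-3}$ is bounded and Lipschitz on balls.

**Standing assumption.** Let $V=\mathcal H^\sigma$ with $\sigma>3$, and let $(e_i)$ be a finite or countable orthonormal family in $V$. We assume $Q=\sum_i\lambda_i\,e_i\otimes e_i$ and $Me_i=c_ie_i$, where

$$\lambda_i>0,\qquad\sum_i\lambda_i<\infty,\qquad c_i\ge c_*>0 .$$

The assumptions of [LS] imply this one.

Let $W=(W^i)$ be independent two-sided Wiener processes. Define standard fBms by the Mandelbrot–Van Ness formula
$$\beta^i_t=k_H\int\big[(t-r)_+^{H-1/2}-(-r)_+^{H-1/2}\big]dW^i_r.$$
Let $w^\epsilon$ be the stationary solution of the second equation in (1), and write $w$ for the case $\epsilon=1$. Thus

$$w_t=\sum_i\sqrt{\lambda_i}\,w^i_te_i,\qquad w^i_t=c_i\int_0^\infty e^{-c_ir}(\beta^i_t-\beta^i_{t-r})\,dr. \tag{3}$$

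By [CKM], $\mathbb E[w^i_tw^i_0]=\int e^{\mathrm it\xi}f_i(\xi)\,d\xi$, where

$$f_i(\xi)=C_H\frac{|\xi|^{1-2H}}{c_i^2+\xi^2},\qquad C_H=\frac{\Gamma(2H+1)\sin\pi H}{2\pi}. \tag{4}$$

In particular $\mathbb E\|w_t-w_s\|_\sigma^2\le C|t-s|^{2H}$, so $w$ has continuous paths in $V$. Set $X^\epsilon_t=\epsilon^{H-1}\int_0^tw^\epsilon_r\,dr$.

### Solutions

Fix $T,E>0$. A *Leray solution* of (1) is a weak solution that is weakly continuous in $\mathcal H^0$, has $\|u_0\|_0\le E$, and satisfies

$$\|u_t\|_0^2+2\nu\int_s^t\|u_r\|_1^2\,dr\le\|u_s\|_0^2 \tag{5}$$

for $s=0$ and almost every $s$, and all $t\in[s,T]$.

A random Leray solution is *non-anticipating* if, for each $t$, the increments $(W_r-W_t)_{r\ge t}$ are independent of $\mathcal F_t=\sigma(u|_{[0,t]},W|_{(-\infty,t]})$. These are the usual probabilistically weak solutions. They exist, on a suitable probability space, by the Galerkin method: the approximations are adapted, and independence passes to limits in law.

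Let $\mathcal X$ be the closed subset of $C([0,T];\mathcal H^{-1})$ on which $\|u_t\|_0^2+2\nu\int_0^t\|u_r\|_1^2dr\le E^2$ for all $t$. Since $\|u\|_0^2\le\|u\|_{-1}\|u\|_1$, convergence in $\mathcal X$ implies convergence in $L^2(0,T;\mathcal H^0)\cap C([0,T];\mathcal H^0_{\rm weak})$, the topology used in [LS]. By Arzelà–Ascoli, subsets of $\mathcal X$ bounded in $C^\alpha([0,T];\mathcal H^{-1})$ are relatively compact.

Write $|\cdot|$ for the Hilbert tensor norm on $V^{\otimes n}$. The signature $S(Z)$ of a Lipschitz path $Z$ in $V$ has levels $S^0=1$ and

$$S^n_{s,t}(Z)=\int_{s<r_1<\dots<r_n<t}dZ_{r_1}\otimes\dots\otimes dZ_{r_n}.$$

It satisfies Chen's relation $S_{s,t}=S_{s,r}\otimes S_{r,t}$.

Set $G(v_1\otimes\dots\otimes v_n)=G(v_1)\cdots G(v_n)$ and $G(1)=\mathrm{Id}$. Lemma 5 extends $G$ to $V^{\otimes n}$. For a path $u$ and a signature or rough path $\mathbf Z$, define

$$R^n_{s,t}(\phi)=\langle u_t,\phi\rangle-\sum_{k=0}^n\langle u_s,G(\mathbf Z^k_{s,t})\phi\rangle. \tag{6}$$

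For $\alpha\in(1/4,1/3)$, we call $u\in\mathcal X$ a *rough solution* of (2) if, with $\mathbf Z=\mathbf B$,

$$\|R^n_{s,t}\|_{-n-1}\le C|t-s|^{(n+1)\alpha}\quad(n=0,1,2),\qquad\Big\|R^3_{s,t}-\int_s^tF(u_r)\,dr\Big\|_{-4}\le C|t-s|^{4\alpha}. \tag{7}$$

This is the level-three analogue of the definition in [LS]. The first bounds say that $u$ is controlled by $\mathbf B$. Since $4\alpha>1$, the last bound says that the weak form of (2) holds, with the rough integral given by the limit of the sums $\sum_{[s,t]}\sum_{k=1}^3\langle u_s,G(\mathbf B^k_{s,t})\phi\rangle$.

### Main theorems

**Theorem 1.** *Let $1/4<\alpha<H<1$ and $\kappa_\epsilon=1$.*

*(a) Let $\mathbf B$ be the canonical lift of $B$, that is, the limit of the signatures of its piecewise linear interpolations. For $n=1,2,3$ and all $p<\infty$,*
$$\sup_{0\le s<t\le T}\frac{|S^n_{s,t}(X^\epsilon)-\mathbf B^n_{s,t}|}{|t-s|^{n\alpha}}\to0\quad\text{in }L^p(\Omega).$$

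*(b) Suppose also that $\alpha<1/3$. Every sequence $\epsilon\to0$ has a deterministic subsequence along which the following holds almost surely. Every choice of Leray solutions $u^\epsilon$ is relatively compact in $\mathcal X$, and every limit point is a rough solution of (2). Along convergent subsequences, the remainders $R^0,R^1,R^2$ converge in the Hölder norms appearing in (7).*

For the other regimes, put $\bar H=\max(H,1/4)$ and

$$N(L)=\begin{cases}L^{\bar H},&H\ne1/4,\\ (L\log(e+L))^{1/4},&H=1/4,\end{cases}\qquad\qquad\theta_\epsilon=\kappa_\epsilon\,\epsilon^HN(1/\epsilon).$$

For $H\le1/4$ and $i<j$, define

$$A_{ij}=\sqrt{\lambda_i\lambda_jq_{ij}}\;[G(e_i),G(e_j)],\qquad
q_{ij}=\begin{cases}\displaystyle2\pi C_H^2\int_{\mathbb R}\frac{|\xi|^{-4H}\,d\xi}{(c_i^2+\xi^2)(c_j^2+\xi^2)},&H<1/4,\\[2mm] \dfrac1{8c_i^2c_j^2},&H=1/4.\end{cases}$$

The numbers $q_{ij}$ are positive and uniformly bounded.

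**Theorem 2.** *Let $0<H\le1/4$ and $\theta_\epsilon\to\theta\in[0,\infty)$. Let $u^\epsilon$ be non-anticipating Leray solutions. Their laws are tight on $\mathcal X$ as $\epsilon\to0$, and every limit point is the law of a martingale solution of*

$$du=[\nu\Delta u-\Pi(u\cdot\nabla u)]\,dt+\theta^2\sum_{i<j}A_{ij}u\circ d\widetilde W^{ij}, \tag{8}$$

*where the $\widetilde W^{ij}$ are independent Brownian motions. If $d=2$ and the initial data are deterministic and converge weakly, then the whole family converges in law.*

Equation (8) is understood weakly, in Itô form, with correction $\frac{\theta^4}2\sum A_{ij}^2u\,dt$. Its noise is in general not pure transport, because the pressure contributes a nonlocal term of order zero (Lemma 6).

The third theorem needs a non-degeneracy condition.

> **(ND)** No nonzero finite-dimensional subspace of $\mathcal H^1$ is invariant under all the operators $[G(e_i),G(e_j)]$.

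**Theorem 3.** *Let $0<H\le1/4$ and assume (ND). Suppose that $\theta_\epsilon\to\infty$ and $\kappa_\epsilon\epsilon^H\to0$; this includes $\kappa_\epsilon=1$. Then non-anticipating Leray solutions satisfy*

$$\mathbb E\sup_{t_0\le t\le T}\|u^\epsilon_t\|_0^2\to0\qquad\text{for every }t_0\in(0,T].$$

**Proposition 4.** *Condition (ND) holds if the closure of the range of $Q$ contains all trigonometric polynomials in $V$ with frequencies in $\{-2,\dots,2\}^d$. In particular it holds for every injective $Q$, and for some $Q$ of finite rank.*

Thus the range $H>1/4$ in Theorem 1 is optimal. Indeed, let $H\le1/4$, $\kappa_\epsilon=1$, $Q$ injective and $u_0^\epsilon=u_0\ne0$. Any limit in law in $\mathcal X$ would equal $u_0$ at time zero and vanish afterwards, so no subsequence converges.

Condition (ND) cannot simply be dropped. If the only mode is a multiple of the shear flow $(\sin x_2,0,0)$ and $u_0$ is the same flow, then $e^{-\nu t}u_0$ solves (1) for every $\epsilon$.

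## 3. Deterministic estimates

**Lemma 5.** *If $m\ge0$, $n\ge1$ and $m+n\le\sigma+1$, then $\|G(\xi)\phi\|_m\le C|\xi|\,\|\phi\|_{m+n}$ for $\xi\in V^{\otimes n}$.*

*Proof.* By iteration, it suffices to show that $v\otimes\phi\mapsto G(v)\phi$ is bounded from the Hilbert tensor product $V\otimes\mathcal H^{m+1}$ to $\mathcal H^m$ for $0\le m\le\sigma$.

The image of a tensor $\Psi$ has $p$-th Fourier coefficient of size at most $C\sum_{k+l=p}|l||\hat\Psi(k,l)|$. By Cauchy–Schwarz it is enough that

$$\sup_p\sum_{k+l=p,\ k,l\ne0}|p|^{2m}|k|^{-2\sigma}|l|^{-2m}<\infty .$$

If $|k|\le|l|$, the summand is at most $C|k|^{-2\sigma}$. Otherwise it is at most $C|k|^{2m-2\sigma}|l|^{-2m}\le C|l|^{-2\sigma}$. Both bounds are summable. ∎

**Lemma 6.** *For $v,v'\in V$,*
$$[G(v),G(v')]=G(v\cdot\nabla v'-v'\cdot\nabla v)+\mathcal R(v,v'),\qquad\|\mathcal R(v,v')\phi\|_0\le C|v||v'|\|\phi\|_0 .$$
*In particular, each $A_{ij}$ extends to a skew-symmetric operator $\mathcal H^1\to\mathcal H^0$, and $\sum_{i<j}\|A_{ij}\|^2_{\mathcal H^1\to\mathcal H^0}<\infty$.*

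*Proof.* Let $\phi$ be smooth and put $\nabla p'=(1-\Pi)(v'\cdot\nabla\phi)$. Since $\operatorname{div}(v'\cdot\nabla\phi)=\operatorname{div}(\phi\cdot\nabla v')$, we have $\|\nabla p'\|_{L^2}\le C\|\nabla v'\|_\infty\|\phi\|_0$.

Also $v\cdot\nabla\nabla p'=\nabla(v\cdot\nabla p')-\sum_b\partial_bp'\,\nabla v_b$. Hence
$$G(v)G(v')\phi=\Pi\big(v\cdot\nabla(v'\cdot\nabla\phi)\big)+\Pi\sum_b\partial_bp'\,\nabla v_b .$$
Antisymmetrise in $v,v'$ and use $V\subset C^1$. ∎

Up to sign convention, $\mathcal R$ is Arnold's curvature operator [A].

The next lemma is a higher-order version of the estimates for unbounded rough drivers in [BG, DGHT]; compare [NV]. We give a direct proof that allows fractional spatial regularity.

**Lemma 7.** *Let $4\le\gamma\le\min(5,\sigma+1)$, $n_*=\lceil\gamma\rceil-1$ and $1/\gamma<\alpha\le1/(\gamma-1)$. Let $Z$ be a $C^1$ path in $V$ on an interval of length at most $T$, and let $\mathbf Z=S(Z)$. Suppose that for some $K\ge1$,*
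$$|\mathbf Z^n_{s,t}|\le\eta^n\quad(1\le n\le n_*),\qquad\text{where }\eta=\eta_{s,t}=K|t-s|^\alpha.$$
*Let $u$ be a weakly continuous weak solution of $\partial_tu=\mu-G(\dot Z)u$ with $\|u_t\|_0+\|\mu_t\|_{-3}\le E'$. Put $u^\natural_{s,t}=R^{n_*}_{s,t}-\int_s^t\mu_r\,dr$. Then*

$$\|u^\natural_{s,t}\|_{-\gamma}\le C\eta^\gamma,\qquad\|R^n_{s,t}\|_{-m}\le C\eta^m\quad\text{for }0\le n\le m\le\min(n+1,\gamma-1),$$

*where $C$ depends only on $E',T,\alpha,\gamma,\sigma$.*

*Proof.* Let $D=\sup_{s<t}\eta^{-\gamma}\|u^\natural_{s,t}\|_{-\gamma}$. By the equation,
$$u^\natural_{s,t}(\phi)=\int_s^t\langle u_r-u_s,G(\dot Z_r)\phi\rangle dr-\sum_{k=2}^{n_*}\langle u_s,G(\mathbf Z^k_{s,t})\phi\rangle .$$
Since $u$ is Lipschitz in $\mathcal H^{-3}$, this is $O(|t-s|^2)\|\phi\|_\gamma$. As $\alpha\gamma<2$, it follows that $D<\infty$.

Fix $\Lambda\ge1$ and let $P$ project onto frequencies of size at most $(\Lambda\eta)^{-1}$. The quantity $(\Lambda\eta)^{m-j}\|\psi\|_m$ bounds $\|P\psi\|_j$ when $j\ge m$, and it bounds $\|(1-P)\psi\|_j$ when $j\le m$.

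Let $n,m$ be as in the statement and let $\|\psi\|_m=1$. By (6) and Lemma 5,
$$|R^n_{s,t}((1-P)\psi)|\le C\sum_{k=0}^n\eta^k(\Lambda\eta)^{m-k}\le C\Lambda^\gamma\eta^m .$$
For the low frequencies, write
$$R^n_{s,t}(P\psi)=u^\natural_{s,t}(P\psi)+\int_s^t\langle\mu_r,P\psi\rangle dr+\sum_{n<k\le n_*}\langle u_s,G(\mathbf Z^k_{s,t})P\psi\rangle .$$
The first term is at most $D\Lambda^{m-\gamma}\eta^m\le D\Lambda^{-1}\eta^m$. The second is at most $C|t-s|\,\|P\psi\|_{\gamma-1}\le C\eta^m$, because $|t-s|\le C\eta^{\gamma-1}$. The third is at most $C\eta^m$. Therefore

$$\|R^n_{s,t}\|_{-m}\le(C\Lambda^\gamma+D/\Lambda)\,\eta^m. \tag{9}$$

Chen's relation gives, for $s<r<t$,
$$u^\natural_{s,t}(\phi)=u^\natural_{s,r}(\phi)+u^\natural_{r,t}(\phi)+\sum_{k=1}^{n_*}R^{n_*-k}_{s,r}\big(G(\mathbf Z^k_{r,t})\phi\big).$$
Take $r$ to be the midpoint, and apply Lemma 5 and (9) with $m=\gamma-k$. This yields
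$$D\le2^{1-\alpha\gamma}D+C\Lambda^\gamma+CD/\Lambda .$$
Since $\alpha\gamma>1$, a large fixed $\Lambda$ gives $D\le C$. Then (9) gives the other bound. ∎

## 4. The signature of the fast process

Put $x_t=\int_0^tw_r\,dr$, $x_{s,t}=x_t-x_s$ and $x^i_{s,t}=\int_s^tw^i_r\,dr$. By (4), for every $H$,

$$\mathbb E|x^i_{s,t}|^2\le c_*^{-2}|t-s|^{2H}. \tag{10}$$

Define $Z^L_t=N(L)^{-1}x_{Lt}$. The process $t\mapsto w^\epsilon_{s+\epsilon t}$ is the process $w$ built from the Wiener processes $\epsilon^{-1/2}(W_{s+\epsilon t}-W_s)$. With this identification,

$$X^\epsilon_{s+\epsilon Lt}-X^\epsilon_s=\epsilon^HN(L)\,Z^L_t. \tag{11}$$

In the rest of this section $H\le1/2$. We use hypercontractivity freely: on Hilbert-valued Gaussian polynomials of bounded degree, all $L^p$ norms with $p<\infty$ are equivalent [J].

### Almost orthogonality

Call a Hilbert-valued random variable *local on $I$* if it is an $L^2$ limit of polynomials of degree at most four in the variables $w^i_t$, $t\in I$.

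**Lemma 8.** *Let $I_1,\dots,I_m$ be intervals of length at least one with disjoint interiors. If $Y_j$ is centred and local on $I_j$, then*
$$\mathbb E\Big|\sum_jY_j\Big|^2\le C\sum_j\mathbb E|Y_j|^2,$$
*where $C$ depends only on $c_*$.*

*Proof.* First consider linear functionals of one component. To a finite sum $Y=\sum_pa_pw^i_{t_p}$ associate the function
$$\psi(r)=\sum_pa_pe^{-c_i(t_p-r)}\mathbf 1_{[t_p-1,t_p]}(r),\qquad\hat\psi(\xi)=\frac{1-e^{-c_i+\mathrm i\xi}}{c_i-\mathrm i\xi}\sum_pa_pe^{-\mathrm it_p\xi}.$$
Put $[\psi]^2=C_H\int|\hat\psi|^2|\xi|^{1-2H}d\xi$. By (4),
$$(1-e^{-c_*})^2\,\mathbb EY^2\le[\psi]^2\le4\,\mathbb EY^2 .$$
For $H<1/2$, $[\psi]^2$ is a constant multiple of
$$\iint|\psi(r)-\psi(r')|^2|r-r'|^{2H-2}\,dr\,dr'.$$
For $H=1/2$ it is a multiple of $\int\psi^2$.

If $Y_j$ involves only times in $I_j$, then $\psi_j$ is supported in $I_j+[-1,0]$. Almost every point lies in at most two of these sets. So for almost every $(r,r')$, at most four of the differences $\psi_j(r)-\psi_j(r')$ are nonzero. Hence $[\sum\psi_j]^2\le4\sum[\psi_j]^2$.

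Let $\mathfrak H_j$ be the Gaussian Hilbert space generated by $w|_{I_j}$, and let $\mathfrak H$ be the one generated by $w$. Different components $w^i$ are orthogonal. We have therefore shown that the summation map $\mathsf S:\bigoplus_j\mathfrak H_j\to\mathfrak H$ has norm at most $C_0=4/(1-e^{-c_*})$.

Now let the $Y_j$ be general, with values in a Hilbert space $\mathcal K$. For $1\le k\le4$, the $k$-th chaos kernel of $Y_j$ lies in $\mathfrak H_j^{\otimes k}\otimes\mathcal K$. These spaces are mutually orthogonal inside $(\bigoplus_j\mathfrak H_j)^{\otimes k}\otimes\mathcal K$, and $\mathsf S^{\otimes k}\otimes\mathrm{Id}$ has norm at most $C_0^k$. This proves the inequality in each chaos. Summing over $k$ finishes the proof. ∎

Let $\mathcal D_k$ be the partition of $[0,L]$ into $2^k$ equal intervals, and suppose that $2^{-J}L\ge1$. Let $Y_I$ be centred and local on $I$ for each $I\in\mathcal D_k$, $k\le J$. Put $\delta Y_I=Y_I-Y_{I'}-Y_{I''}$, where $I',I''$ are the halves of $I$. Telescoping and Lemma 8 give

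$$\|Y_{[0,L]}\|_{L^2}\le C2^{J/2}\max_{I\in\mathcal D_J}\|Y_I\|_{L^2}+C\sum_{k<J}2^{k/2}\max_{I\in\mathcal D_k}\|\delta Y_I\|_{L^2}. \tag{12}$$

We apply this to the levels $\ell^n_I$, $n\le4$, of the log-signature $\ell_I=\log S_I(x)$. They are local on $I$.

They are also centred. The components of $w$ are independent stationary Gaussian processes, so $(-w_{s+t-r})_{r\in[s,t]}$ has the same law as $(w_r)_{r\in[s,t]}$. The former is the derivative of the reversed path, whose signature is $S_{s,t}^{-1}$. Hence $\ell_I$ and $-\ell_I$ have the same law. The same argument applies to the piecewise linear interpolation of $x$ on a uniform partition of $I$.

### The area

Put $e_{ij}=e_i\otimes e_j-e_j\otimes e_i$. For $H\le1/4$, define
$$\Sigma=\sum_{i<j}\lambda_i\lambda_jq_{ij}\,e_{ij}\otimes e_{ij}\in V^{\otimes4},\qquad\text{so that}\quad G(\Sigma)=\sum_{i<j}A_{ij}^2 .$$

**Lemma 9.** *For $L\ge1$ we have $\|\ell^2_{[0,L]}\|_{L^2}\le CN(L)^2$. If $H\le1/4$, then*
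$$N(L)^{-4}\,\mathbb E\big[\ell^2_{[0,L]}\otimes\ell^2_{[0,L]}\big]\to\Sigma\qquad\text{as }L\to\infty.$$

*Proof.* We have $\ell^2_{[0,L]}=\sum_{i<j}\sqrt{\lambda_i\lambda_j}\,a^{ij}e_{ij}$, where
$$a^{ij}=\int_0^Lx^i_{0,t}w^j_t\,dt-\tfrac12x^i_{0,L}x^j_{0,L}.$$
Different pairs give uncorrelated variables, as one sees by changing the sign of one component. All constants below are uniform in $i,j$.

Let $z_t=\int_{-\infty}^te^{-(t-r)/L}w^i_r\,dr$. This process is stationary, with spectral density $f_z=f_i/(\xi^2+L^{-2})$, and $\mathbb Ez_t^2=\int f_z\le CL^{2H}$. Since $x^i_{0,t}=z_t-z_0+L^{-1}\int_0^tz_r\,dr$,
$$a^{ij}=U-z_0x^j_{0,L}+\frac1L\int_0^Lz_rx^j_{r,L}\,dr-\tfrac12x^i_{0,L}x^j_{0,L},\qquad U=\int_0^Lz_tw^j_t\,dt.$$
By (10), $\|a^{ij}-U\|_{L^2}\le CL^{2H}$.

Let $\mathsf F_L(\xi)=|e^{\mathrm iL\xi}-1|^2/(2\pi L\xi^2)$ be the Fejér kernel, which has integral one. Independence of $z$ and $w^j$ gives
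$$\mathbb EU^2=2\pi L\int f_z\,(\mathsf F_L*f_j).$$
We have $|f_j(\xi)-f_j(\xi')|\le C|\xi-\xi'|^{1-2H}$. For $H<1/2$ this follows from $|f_j'(\xi)|\le C|\xi|^{-2H}$, and for $H=1/2$ from boundedness of $f_j$. Hence $\|\mathsf F_L*f_j-f_j\|_\infty\le CL^{2H-1}$, and

$$\mathbb EU^2=2\pi C_H^2L\int\frac{|\xi|^{2-4H}\,d\xi}{(\xi^2+L^{-2})(c_i^2+\xi^2)(c_j^2+\xi^2)}+O(L^{4H}).$$

There are three cases.

- If $1/4<H\le1/2$, the integral is at most $CL^{4H-1}$.
- If $H<1/4$, it increases to the integral defining $q_{ij}$.
- If $H=1/4$, it is at most $C\log(e+L)$ and is asymptotic to $2c_i^{-2}c_j^{-2}\log L$. Note that $4\pi C_{1/4}^2=1/8$.

In all cases $\mathbb E(a^{ij})^2\le CN(L)^4$. For $H\le1/4$ we have $L^H/N(L)\to0$, so $N(L)^{-4}\mathbb E(a^{ij})^2\to q_{ij}$. Sum over $i<j$ by dominated convergence. ∎

### Higher levels

**Lemma 10.** *For $L\ge1$ and $p<\infty$, the $L^p$ norms of $\ell^1_{[0,L]},\dots,\ell^4_{[0,L]}$ are bounded by constant multiples of*
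$$L^H,\qquad N(L)^2,\qquad L^HN(L)^2,\qquad N(L)^4, \tag{13}$$
*respectively. Consequently, uniformly in $L\ge1$,*
$$\|S^n_{s,t}(Z^L)\|_{L^p}\le C|t-s|^{n\bar H}\qquad(1\le n\le4,\ 0\le s\le t\le T). \tag{14}$$
*For each $\alpha\in(0,\bar H)$, the variable*
$$K_L=1+\max_{1\le n\le4}\ \sup_{0\le s<t\le T}\frac{|S^n_{s,t}(Z^L)|^{1/n}}{|t-s|^\alpha}$$
*is bounded in every $L^p$, uniformly in $L\ge1$.*

*Proof.* The first two bounds in (13) are (10) and Lemma 9. For the other two, apply (12) with $2^{-J}L\in[1,2)$. The first term of (12) is then at most $CL^{1/2}\le CN(L)^2$.

By Chen's relation, $\delta\ell^n_I$ is a fixed linear combination of products of at least two factors $\ell^k_{I'}$ or $\ell^k_{I''}$, whose levels add up to $n$. Also $L^H\le N(L)$ for $L\ge1$, and $N(2^{-k}L)\le2^{-k/4}N(L)$. Thus, for $I\in\mathcal D_k$ with $k<J$,
$$\|\delta\ell^3_I\|_{L^2}\le C2^{-k(H+1/2)}L^HN(L)^2 .$$
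Since $H>0$, the series in (12) converges and gives the third bound. Using it, we get $\|\delta\ell^4_I\|_{L^2}\le C2^{-k}N(L)^4$, which gives the fourth.

Let $h=t-s$. If $Lh\ge1$, then (13) bounds the left side of (14) by $C(N(Lh)/N(L))^n\le Ch^{n\bar H}$. If $Lh\le1$, the left side is at most $C(Lh/N(L))^n\le Ch^{n\bar H}$.

The last assertion is Kolmogorov's chaining argument. By Chen's relation, $\max_n|S^n_{s,t}|^{1/n}$ is subadditive under concatenation of intervals. Let $m_k$ be its maximum over the dyadic subintervals of $[0,T]$ of generation $k$. Then $\|m_k\|_{L^p}\le C2^{k/p-k\bar H}$ and $K_L\le1+C\sum_k2^{k\alpha}m_k$. Take $p$ large. ∎

### Conditional moments

Let $\mathbb E_t$ denote conditional expectation given $(W_r)_{r\le t}$.

**Lemma 11.** *Let $H\le1/4$, fix $h\in(0,1]$, and put $S=S_{0,h}(Z^L)$. As $L\to\infty$, in $L^2(\Omega)$,*
$$S^1\to0,\quad S^3\to0,\quad\mathbb E_0S^2\to0,\quad\mathbb E_0[S^2\otimes S^2]\to h\Sigma,\quad\mathbb E_0S^4\to\tfrac h2\Sigma .$$

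*Proof.* In this proof $\ell=\log S$. By (13), $\ell^1$ and $\ell^3$ tend to zero in every $L^p$, while $\ell^2$ and $\ell^4$ stay bounded. Hence $S^1,S^3\to0$, and
$$S^2=\ell^2+o(1),\qquad S^4=\ell^4+\tfrac12\ell^2\otimes\ell^2+o(1).$$

*Step 1: the second level is asymptotically independent of the past.* By (3), $w^i_t=\int_{-\infty}^tg_i(t-r)\,dW^i_r$, where
$$g_i(t)=k_Hc_i\int_0^\infty e^{-c_ir}\big(t^{H-1/2}-(t-r)_+^{H-1/2}\big)dr .$$
For $r<t/2$ the bracket is at most $Crt^{H-3/2}$ in absolute value. The range $r>t/2$ contributes at most $C(1+c_it)e^{-c_it/2}t^{H-1/2}$. Hence $|g_i(t)|\le Cc_*^{-1}t^{H-3/2}$.

It follows that $\bar w_t=\mathbb E_0w_t$ satisfies $\|\bar w_t\|_{L^p}\le Ct^{H-1}$ for $t>0$. The path $\tilde x_t=\int_0^t(w_r-\bar w_r)\,dr$ is independent of $(W_r)_{r\le0}$, and $\|\tilde x_t\|_{L^p}\le Ct^H$. Moreover,
$$S^2_{0,Lh}(x)-S^2_{0,Lh}(\tilde x)=\int_0^{Lh}\big(x_{0,t}\otimes\bar w_t+\bar w_t\otimes\tilde x_{t,Lh}\big)\,dt ,$$
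which has $L^4$ norm $O(L^{2H})=o(N(L)^2)$.

So $\ell^2$ is within $o(1)$ in $L^4$ of a variable independent of the past. It is centred, and $N(Lh)^4/N(L)^4\to h$. Lemma 9 therefore gives
$$\mathbb E_0\ell^2\to0,\qquad\mathbb E_0[\ell^2\otimes\ell^2]\to h\Sigma .$$

*Step 2: $\mathbb E_0\ell^4\to0$.* Split $[0,h]$ into $m$ equal intervals, with log-signatures $\ell_1,\dots,\ell_m$. For fixed $m$, the Baker–Campbell–Hausdorff formula gives
$$\ell^4=\sum_j\ell^4_j+\frac12\sum_{j<k}[\ell_j^2,\ell_k^2]+o(1),$$
because every omitted term contains a factor of level one.

Condition each bracket at the left endpoint of the $k$-th interval. Step 1 and stationarity give $\mathbb E_0[\ell_j^2,\ell_k^2]\to0$. Once $Lh\ge m$, Lemmas 8 and 10 give $\|\sum_j\ell^4_j\|_{L^2}\le Cm^{1/2}\cdot h/m$. Let $L\to\infty$, and then $m\to\infty$. ∎

## 5. Proof of Theorem 1

**(a)** Integrating the equation for $w^\epsilon$ gives

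$$X^\epsilon_t-X^\epsilon_s=B_t-B_s-\epsilon^HM^{-1}(w^\epsilon_t-w^\epsilon_s). \tag{15}$$

So the increments converge in every $L^p$. If $H>1/2$, then (10), (15) and Kolmogorov's criterion give convergence in $L^p(\Omega;C^{\alpha'})$ for all $\alpha'<H$. Taking $\alpha'>\max(\alpha,1/2)$, continuity of Young integration proves (a).

Let $1/4<H\le1/2$ and put $b=2H-\frac12>0$. Suppose that $\Delta=2^{-J}L\ge1$, and let $\hat x$ be the piecewise linear interpolation of $x$ on $\mathcal D_J$. For $I\in\mathcal D_k$ with $k\le J$, put
$$Y^n_I=\ell^n_I(x)-\ell^n_I(\hat x).$$
These variables are centred and local, and $Y^1_I=0$.

For $I\in\mathcal D_J$ and $n=2,3$ we have $Y^n_I=\ell^n_I(x)$, whose norm is at most $C\Delta^{nH}$. On coarser intervals, the Baker–Campbell–Hausdorff formula gives
$$\delta Y^2_I=0,\qquad\delta Y^3_I=\tfrac12[\ell^1_{I'},Y^2_{I''}]+\tfrac12[Y^2_{I'},\ell^1_{I''}].$$
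Lemma 8 yields $\|Y_I^2\|_{L^2}\le C|I|^{1/2}\Delta^b$. Then (12) yields
$$\|Y^3_{[0,L]}\|_{L^2}\le CL^{1/2}\Delta^{H+b}+C\sum_k2^{k/2}(2^{-k}L)^{H+1/2}\Delta^b\le CL^{H+1/2}\Delta^b.$$

Now fix $s<t$. Let $X^{\epsilon,J}$ and $B^J$ be the interpolations of $X^\epsilon$ and $B$ on $2^J$ equal pieces of $[s,t]$. Rescaling with $L=(t-s)/\epsilon$ shows that, for $n\le3$ and $\epsilon\le2^{-J}(t-s)$,
$$\|\ell^n_{[s,t]}(X^\epsilon)-\ell^n_{[s,t]}(X^{\epsilon,J})\|_{L^2}\le C|t-s|^{nH}2^{-Jb}.$$
For fixed $J$, (15) gives $\ell^n_{[s,t]}(X^{\epsilon,J})\to\ell^n_{[s,t]}(B^J)$, since this is a polynomial in finitely many increments. Thus
$$\limsup_{\epsilon\to0}\|\ell^n_{[s,t]}(X^\epsilon)-\ell^n_{[s,t]}(B^J)\|_{L^2}\le C2^{-Jb}.$$
Both families are therefore Cauchy, with the same limit. This constructs $\mathbf B_{s,t}$ and shows that $S^n_{s,t}(X^\epsilon)\to\mathbf B^n_{s,t}$ in every $L^p$.

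Choose $\alpha'\in(\alpha,H)$. By (11) and Lemma 10, the $n\alpha'$-Hölder norms of $S^n(X^\epsilon)$ are bounded in every $L^p$. By Chen's relation, the maps $(s,t)\mapsto S^n_{s,t}(X^\epsilon)$ are then $\alpha'$-Hölder, with constants bounded in every $L^p$. Comparison with a finite grid upgrades the pointwise convergence to uniform convergence in $L^p$. Interpolation with the $n\alpha'$-Hölder bound proves (a).

**(b)** Choose $\alpha<\alpha'<\min(H,1/3)$. Take a subsequence along which (a) holds almost surely with exponent $\alpha'$, and fix a sample point in that event.

Apply Lemma 7 with $\gamma=4$ and $\mu=F(u^\epsilon)$. Every Leray solution $u^\epsilon$ then satisfies (7) with $\mathbf Z=S(X^\epsilon)$, exponent $\alpha'$, and a constant independent of $\epsilon$. The case $n=0$ gives relative compactness in $\mathcal X$.

Suppose that $u^\epsilon\to u$ in $\mathcal X$. Then $F(u^\epsilon)\to F(u)$ in $L^1(0,T;\mathcal H^{-3})$. By Lemma 5 and (a), for $k\le n\le3$, the operators $G(S^k_{s,t}(X^\epsilon)):\mathcal H^{n+1}\to\mathcal H^1$ converge uniformly in $s,t$. Hence $R^n$ converges uniformly in $\mathcal H^{-n-1}$, and (7) passes to the limit. Interpolating uniform convergence with the bounds of exponent $\alpha'$ gives convergence of the remainders with exponent $\alpha$. ∎

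## 6. Proof of Theorem 2

From now on $H\le1/4$. Fix
$$\gamma=\min(5,\sigma+1)>4,\qquad\alpha\in(1/\gamma,1/4),\qquad\delta=\alpha\gamma-1\in(0,1/4).$$
Let $\phi\in\mathcal H^0$ be smooth, and let $\Phi(y)=y$ or $\Phi(y)=y^2$. With $y=\langle u,\phi\rangle$, define
$$\mathsf a(u)=\frac12\sum_{i<j}\langle u,A_{ij}^2\phi\rangle,\qquad\mathsf b(u)=\sum_{i<j}\langle u,A_{ij}\phi\rangle^2,\qquad\mathcal L\Phi(u)=\Phi'(y)\mathsf a(u)+\tfrac12\Phi''(y)\mathsf b(u).$$
By Lemma 5, these functions are bounded on balls of $\mathcal H^0$ and Lipschitz there for the norm $\|\cdot\|_{-(\gamma-4)}$.

The following estimate is used for both Theorem 2 and Theorem 3.

**Lemma 12.** *Let $h\le1$ and $0\le\theta\le\Theta$. Let $u$ be a non-anticipating, weakly continuous solution on $[0,h]$ of*
$$\partial_tu=\mu-\theta\,G(\dot Z^L)u,\qquad\|u_t\|_0+\|\mu_t\|_{-3}\le E'.$$
*Put $y_t=\langle u_t,\phi\rangle$. Then*

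$$\mathbb E\,\bigg|\,\mathbb E\Big[\Phi(y_h)-\Phi(y_0)-\int_0^h\big(\Phi'(y_r)\langle\mu_r,\phi\rangle+\theta^4\mathcal L\Phi(u_r)\big)dr\,\Big|\,\mathcal F_0\Big]\bigg|\le Ch^{1+\delta}+\omega_h(L),$$

*where $\omega_h(L)\to0$ as $L\to\infty$. Neither $C$ nor $\omega_h$ depends on $u$, $\mu$ or $\theta$, and $C$ does not depend on $h$ or $L\ge1$.*

*Proof.* Put $\Gamma_n=\langle u_0,G(S^n_{0,h}(Z^L))\phi\rangle$. By Lemmas 7 and 10,
$$y_h-y_0=\sum_{n=1}^4\theta^n\Gamma_n+\int_0^h\langle\mu_r,\phi\rangle dr+O_{L^2}(h^{1+\delta}).$$
Since $u$ is non-anticipating, conditioning a functional of $W$ on $\mathcal F_0$ is the same as applying $\mathbb E_0$. The variable $u_0$ is bounded and $\mathcal F_0$-measurable. Lemmas 5 and 11 therefore give, in $L^1$,
$$\mathbb E\Big[y_h-y_0-\int_0^h\langle\mu_r,\phi\rangle dr\,\Big|\,\mathcal F_0\Big]=\theta^4h\,\mathsf a(u_0)+O(h^{1+\delta})+o(1).$$
Here and below, $o(1)$ tends to zero as $L\to\infty$ for fixed $h$, uniformly in $u,\mu,\theta$.

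By (14) and Lemma 11, $y_h-y_0=\theta^2\Gamma_2+O_{L^2}(h)+o_{L^2}(1)$, and $\|\Gamma_2\|_{L^2}\le Ch^{1/2}$. The square $\Gamma_2^2$ is a bounded, $\mathcal F_0$-measurable linear functional of $S^2\otimes S^2\in V^{\otimes4}$. So Lemma 11 gives, in $L^1$,
$$\mathbb E[(y_h-y_0)^2\mid\mathcal F_0]=\theta^4h\,\mathsf b(u_0)+O(h^{3/2})+o(1).$$

The second-order Taylor formula for $\Phi$ is exact. This proves the claim with $y_0,u_0$ in place of $y_r,u_r$ in the integral.

Finally, Lemma 7 gives $\|u_r-u_0\|_{-(\gamma-4)}\le C(K_Lh^\alpha)^{\gamma-4}$. Restoring $y_r,u_r$ therefore costs at most $Ch^{1+\alpha(\gamma-4)}\le Ch^{1+\delta}$ in $L^1$. ∎

**Tightness.** By (11) with $L=1/\epsilon$, the driving path in (1) is $\kappa_\epsilon X^\epsilon=\theta_\epsilon Z^L$. Lemmas 7 and 10 bound $\mathbb E\|u^\epsilon\|_{C^\alpha([0,T];\mathcal H^{-1})}$ uniformly for small $\epsilon$. Hence the laws are tight on $\mathcal X$.

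**Identification of the limit.** For $u\in\mathcal X$, put
$$\mathcal M^\theta_t(u)=\Phi(y_t)-\Phi(y_0)-\int_0^t\big(\Phi'(y_r)\langle F(u_r),\phi\rangle+\theta^4\mathcal L\Phi(u_r)\big)dr.$$
This is a bounded continuous function on $\mathcal X$, and $\mathcal M^{\theta_\epsilon}_t\to\mathcal M^\theta_t$ uniformly.

Fix $s<t$ and a continuous function $g$ of $u|_{[0,s]}$ with $|g|\le1$. Split $[s,t]$ into $m$ intervals of length $h=(t-s)/m\le1$. Applying Lemma 12 on each of them, by means of (11), gives
$$\big|\mathbb E\big[g(u^\epsilon)(\mathcal M^{\theta_\epsilon}_t-\mathcal M^{\theta_\epsilon}_s)(u^\epsilon)\big]\big|\le Ch^\delta+m\,\omega_h(1/\epsilon).$$
Let $\epsilon\to0$ along a subsequence that converges in law, and then let $m\to\infty$. It follows that $\mathcal M^\theta$ is a martingale under every limit law.

The two choices of $\Phi$ now show that
$$\mathsf M_t=u_t-u_0-\int_0^t\Big(F(u_r)+\frac{\theta^4}2\sum_{i<j}A_{ij}^2u_r\Big)dr$$
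is a bounded continuous $\mathcal H^{-5}$-valued martingale, and that $\langle\mathsf M,\phi\rangle$ has quadratic variation $\theta^4\int_0^t\sum_{i<j}\langle A_{ij}u_r,\phi\rangle^2dr$.

A continuous square-integrable Hilbert-valued martingale with quadratic variation $\int\Psi_r\Psi_r^*\,dr$, where $\Psi$ is predictable and Hilbert–Schmidt, equals $\int\Psi\,d\widetilde W$ on an extension of the probability space [DZ, Theorem 8.2]. Hence $\mathsf M=\theta^2\sum_{i<j}\int A_{ij}u\,d\widetilde W^{ij}$, which is (8).

**Dimension two.** Let $u,u'$ be solutions of (8) with paths in $\mathcal X$, with the same noise and initial datum, and put $z=u-u'$. By Ladyzhenskaya's inequality and Lemma 6, the drift of $z$ lies in $L^2(0,T;\mathcal H^{-1})$ and $\int_0^T\sum\|A_{ij}z\|_0^2\,dt<\infty$. So Itô's formula for $\|z\|_0^2$ applies [LR, Theorem 4.2.5].

By skew-symmetry, the martingale term vanishes and the quadratic variation cancels the Stratonovich correction. What remains is
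$$\tfrac{d}{dt}\|z\|_0^2+2\nu\|z\|_1^2\le C\|u\|_1\|z\|_0\|z\|_1 .$$
Young's inequality and Gronwall's lemma give $z=0$. Pathwise uniqueness implies uniqueness in law by the Yamada–Watanabe theorem [LR, Appendix E]. So the whole family converges. ∎

## 7. Proof of Theorem 3

The commutator noise now acts on a time scale $\tau$ that tends to zero. This forces the time-averaged covariance of $u^\epsilon$ to be stationary for that noise in the limit. A maximum principle then shows that the limiting covariance vanishes.

**Step 1: the short time scale.** Define $L=L_\epsilon$ by $\kappa_\epsilon\epsilon^HN(L)=1$, and put $\tau=\epsilon L$. Since $\kappa_\epsilon\epsilon^H\to0$, we have $L\to\infty$. Since $N(1/\epsilon)/N(L)=\theta_\epsilon\to\infty$, we have $\tau\to0$.

By (11), for each $s$ the process $r\mapsto u^\epsilon_{s+\tau r}$ satisfies the hypotheses of Lemma 12 with $\theta=1$ and $\mu=\tau F(u^\epsilon)$.

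Take $\Phi(y)=y^2$ and fix $h\in(0,1]$. Apply the lemma on the $\lfloor T/(\tau h)\rfloor$ consecutive intervals of length $\tau h$ in $[0,T]$. Take expectations, sum, and multiply by $\tau$. The telescoped values of $\Phi$, the term containing $F$, and the leftover interval each contribute $O(\tau)$. Thus
$$\Big|\mathbb E\int_0^T\mathcal L\Phi(u^\epsilon_t)\,dt\Big|\le C\tau+CTh^\delta+\frac Th\,\omega_h(L).$$
Letting $\epsilon\to0$ and then $h\to0$ gives

$$\mathbb E\int_0^T\mathcal L\Phi(u^\epsilon_t)\,dt\to0. \tag{16}$$

**Step 2: the averaged covariance.** Define non-negative symmetric operators $\rho_\epsilon$ on $\mathcal H^0$ by
$$\langle\rho_\epsilon\phi,\psi\rangle=\mathbb E\int_0^T\langle u^\epsilon_t,\phi\rangle\langle u^\epsilon_t,\psi\rangle\,dt.$$
By (5), $|\langle\rho_\epsilon\phi,\psi\rangle|\le C\|\phi\|_0\|\psi\|_{-1}$. So every sequence $\epsilon\to0$ has a subsequence along which $\rho_\epsilon\to\rho$ in the weak operator topology. The limit is non-negative, symmetric, and bounded from $\mathcal H^0$ to $\mathcal H^1$. In particular it is compact on $\mathcal H^0$.

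For smooth $\phi$, (16) and dominated convergence give
$$\sum_{i<j}\big(\langle\rho\phi,A_{ij}^2\phi\rangle+\langle\rho A_{ij}\phi,A_{ij}\phi\rangle\big)=0 .$$
Since $\rho\phi\in\mathcal H^1$, skew-symmetry turns this into

$$\sum_{i<j}\langle\rho A_{ij}\phi-A_{ij}\rho\phi,\;A_{ij}\phi\rangle=0. \tag{17}$$

By Lemma 6, the left side is continuous in $\phi\in\mathcal H^1$. So (17) holds for all $\phi\in\mathcal H^1$.

**Step 3: the maximum principle.** Suppose that $\rho\ne0$. Let $r>0$ be its largest eigenvalue and $\mathcal E$ the corresponding eigenspace. Then $\mathcal E$ is finite-dimensional and contained in $\mathcal H^1$. For $\phi\in\mathcal E$, (17) reads
$$\sum_{i<j}\langle(r-\rho)A_{ij}\phi,A_{ij}\phi\rangle=0.$$
Since $r-\rho\ge0$, every term vanishes, so $A_{ij}\phi\in\mathcal E$ for all $i<j$. This contradicts (ND). Hence $\rho=0$, and the whole family $\rho_\epsilon$ tends to zero in the weak operator topology.

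**Step 4: conclusion.** Let $P_{\le n}$ project onto frequencies $|k|\le n$. By (5),
$$\mathbb E\int_0^T\|u^\epsilon_t\|_0^2\,dt\le\operatorname{tr}(P_{\le n}\rho_\epsilon)+\frac{E^2}{2\nu n^2}.$$
Letting $\epsilon\to0$ and then $n\to\infty$ shows that the left side tends to zero. Finally, averaging (5) over $s\in[0,t_0]$ gives
$$\sup_{t_0\le t\le T}\|u^\epsilon_t\|_0^2\le\frac1{t_0}\int_0^{t_0}\|u^\epsilon_s\|_0^2\,ds .$$
This proves the theorem. ∎

## 8. Proof of Proposition 4

Suppose that $\mathcal E\ne0$ is a subspace violating (ND), and complexify all spaces. By bilinearity and Lemma 6, $\mathcal E$ is invariant under $[G(v),G(v')]$ for all $v,v'$ in the closed span of the $e_i$.

Write $\chi_k=e^{\mathrm ik\cdot x}$. Let $P_l$ be the orthogonal projection onto $l^\perp$, with $P_0=0$. Take a nonzero $k\in\{-1,0,1\}^d$, a real vector $a\perp k$, and $p,q\in\{\pm1,\pm2\}$. By hypothesis, $\mathcal E$ is invariant under
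$$D_{p,q}=[G(a\chi_{pk}),G(a\chi_{qk})].$$
For $l\in\mathbb Z^d\setminus\{0\}$ and $z\in\mathbb C^d$ with $z\cdot l=0$, we have $G(a\chi_{pk})(z\chi_l)=\mathrm i(a\cdot l)P_{l+pk}z\,\chi_{l+pk}$. Therefore

$$D_{p,q}(z\chi_l)=-(a\cdot l)^2\,P_{l+(p+q)k}\big(P_{l+qk}-P_{l+pk}\big)z\;\chi_{l+(p+q)k}. \tag{18}$$

*Choice of $k$ and $a$.* Given such $l$ and $z\ne0$, the polynomial $k\mapsto(k\cdot l)(k\cdot z)$ is nonzero and has degree two. It therefore cannot vanish on all of $\{-1,0,1\}^d$. Changing the sign of $k$ if necessary, we can arrange

$$k\cdot l>0,\qquad k\cdot z\ne0. \tag{19}$$

Then $k$ is not parallel to $l$, and $a=P_kl$ satisfies $a\cdot l\ne0$.

**Step 1: $\mathcal E$ contains a nonzero trigonometric polynomial.** By (18), $D_{1,-1}$ is a Fourier multiplier. It vanishes on modes parallel to $k$. On the other modes,
$$P_lP_{l\pm k}z=z-\frac{(k\cdot z)\,P_lk}{|l\pm k|^2},$$
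so that
$$D_{1,-1}(z\chi_l)=\frac{4(a\cdot l)^2(k\cdot l)}{|l-k|^2|l+k|^2}\,(P_lk\cdot z)\,P_lk\;\chi_l.$$
This symbol is real, symmetric and $O(1/|l|)$. Thus $D_{1,-1}$ is bounded and self-adjoint, and its eigenvectors with nonzero eigenvalue are trigonometric polynomials.

Its restriction to $\mathcal E$ is diagonalisable, so $D_{1,-1}\mathcal E$ consists of trigonometric polynomials. Take a nonzero Fourier coefficient $z=\hat u(l)$ of some $u\in\mathcal E$, and choose $k,a$ as in (19). Then $D_{1,-1}u\ne0$.

**Step 2: raising the top frequency.** Let $\mathcal E_0\ne0$ be the space of trigonometric polynomials in $\mathcal E$. It is finite-dimensional and invariant under every $D_{p,q}$. Choose $u\in\mathcal E_0$ and $l$ with $z=\hat u(l)\ne0$ and $|l|$ as large as possible. Choose $k,a$ as in (19).

Since $|l+3k|>|l|$, the coefficient of $D_{1,2}u$ at $l+3k$ vanishes. By (18),

$$P_{l+3k}(P_{l+2k}-P_{l+k})z=0. \tag{20}$$

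In the plane spanned by $k$ and $l$, let $\vartheta_t$ be the angle between $l$ and $l+tk$, and let $n_t$ be a continuous unit normal to $l+tk$. Write $z=\zeta n_0+z^\perp$, with $z^\perp$ orthogonal to this plane. By (19), $\zeta\ne0$. For $j=1,2$,
$$P_{l+3k}P_{l+jk}z=z^\perp+\zeta\cos\vartheta_j\cos(\vartheta_3-\vartheta_j)\,n_3 .$$
So the left side of (20) equals
$$\zeta\,\sin(\vartheta_2-\vartheta_1)\,\sin(\vartheta_3-\vartheta_1-\vartheta_2)\,n_3 .$$

Since $k\cdot l>0$, for $t\ge0$ we have $0\le\vartheta_t<\pi/2$, and $\dot\vartheta_t=|k\wedge l|/|l+tk|^2$ is positive and strictly decreasing. Hence both $\vartheta_2-\vartheta_1$ and $\vartheta_1+\vartheta_2-\vartheta_3$ lie in $(0,\pi/2)$. Both sines are nonzero, which contradicts (20). ∎
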